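\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theoa}{Theorem A}
\newtheorem*{theob}{Theorem B}
\newtheorem*{theoc}{Theorem C}
\newtheorem*{theod}{Theorem D}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Energy Cascade for the Benjamin-Bona-Mahony Equation]{Energy Cascade and Failure of Almost Periodicity for the Benjamin-Bona-Mahony Equation with Quasi-Periodic Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Benjamin-Bona-Mahony (BBM) equation has turbulent solutions and that the analogue of the Deift conjecture fails for it. For every wave vector, each nonzero smooth odd quasi-periodic perturbation of the constant $-1$ steepens forever: the slope at the origin tends to $-\infty$ and the $C^3$ norm grows superlinearly. In the periodic case all the energy of the perturbation moves to high frequencies in time average, and every Sobolev norm above $H^1$ grows polynomially. Without any symmetry, we prove that generic quasi-periodic data have non-precompact orbits. For the generalized BBM equation of any degree, we show that almost periodicity in time and uniform Fourier decay, which hold for the KdV equation with small analytic data and Diophantine wave vector, both fail in that class.
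\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Benjamin-Bona-Mahony (BBM) equation \cite{BBM72}
\begin{align}\label{bbm}
u_t-u_{xxt}+u_x+uu_x=0
\end{align}
and the Korteweg--de Vries (KdV) equation
\begin{align}
u_t+u_{xxx}+uu_x=0
\end{align}
describe the same long waves to the same formal order. However, KdV is completely integrable, while BBM has only three local conservation laws \cite{O79}. This paper concerns the effect of this difference, over infinite time, on solutions that do not decay in space.

Smooth periodic solutions of KdV are almost periodic in time \cite{MT76}. Deift \cite{D08,D17} conjectured that this remains true for almost periodic data. For small analytic quasi-periodic data with Diophantine wave vector, Damanik and Goldstein \cite{DG16} proved that the solution is global and that its Fourier coefficients decay exponentially, uniformly in time and in the data. Almost periodicity in time of these solutions was proved in \cite{BDGL18}. In full generality the conjecture is false \cite{CKV24}; see \cite{Z26} for smooth limit-periodic counterexamples in the integrable setting.

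The quasi-periodic Cauchy problem for the generalized BBM (gBBM) equation
\begin{align}\label{gbbm}
u_t-u_{xxt}+u_x+u^{p-1}u_x=0,\qquad 2\le p\in\mathbb N,
\end{align}
was solved locally in time by Damanik, Li, and Xu \cite{DLX22}; see also Papenburg \cite{P24}. They obtain exponential or polynomial Fourier decay on a time interval that becomes long as the data become small. This leaves open whether the decay is uniform for all times and whether the motion is almost periodic. We answer both questions in the negative.

For periodic data, the first question is the BBM case of Bourgain's problem \cite{B00} on unbounded Sobolev orbits. Such orbits are known for the cubic Szeg\H{o} equation \cite{GG17}. Recently they were constructed for the cubic half-wave equation and for the cubic Schr\"odinger equation on the square torus \cite{C26a,C26b}, where growth by a large finite factor had been obtained in \cite{CKSTT10}. For smooth solutions of BBM we are aware only of estimates in the opposite direction: polynomial upper bounds on Sobolev norms, see for example \cite{GLT21}, and algebraic lower bounds on the radius of analyticity \cite{W22}.

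Throughout, solutions are real-valued and $\omega\in\R^\nu$ is non-resonant, meaning that $\br n:=n\cdot\omega\ne0$ for $0\neq n\in\Z^\nu$. We write $|n|=\sum_j|n_j|$ and give $\T^\nu=(\R/2\pi\Z)^\nu$ its normalized measure. We consider solutions of the form
\begin{align}\label{qp}
u(t,x)=U(t,\omega x),\qquad U(t,\theta)\sim\sum_{n\in\Z^\nu}\hat u(t,n)e^{\ii n\cdot\theta},
\end{align}
with initial data $u_0(x)=U_0(\omega x)$. A solution is \emph{almost periodic in time} if it is global and $t\mapsto u(t,\cdot)$ is Bohr almost periodic with values in $C_b(\R)$. For $\rho\ge0$, let $\mathcal A_\rho$ be the Banach algebra of functions on $\T^\nu$ with norm $\|U\|_\rho=\sum_n|\hat U(n)|e^{\rho|n|}$.

Theorems A and B exhibit an explicit class of turbulent solutions.

\begin{theoa}
Let $\nu\ge1$, and let $U_0\in C^\infty(\T^\nu)$ be non-constant with
\begin{align}\label{odd}
u_0(x)+u_0(-x)=-2,\qquad\forall x\in\R.
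\end{align}
Then the solution of \eqref{bbm} is global and smooth, $t\mapsto u_x(t,0)$ is strictly decreasing, and
\begin{align}\label{steep}
\lim_{t\to\infty}u_x(t,0)=-\infty,\qquad\lim_{t\to\infty}\frac{u_{xxx}(t,0)-u_x(t,0)}{t}=+\infty.
\end{align}
The solution is not almost periodic in time.
\end{theoa}

\begin{rema}
No condition is imposed on the size of the data or on the arithmetic of $\omega$. An example is $u_0(x)=-1+a\sin x+b\sin(\sqrt2x)$ with $(a,b)\ne(0,0)$. By \eqref{steep}, a bound $|\hat u(t,n)|\le B(t)(1+|n|)^{-r}$ with $r>\nu+3$ forces $B(t)/t\to\infty$, and a bound $\|U(t)\|_{\rho(t)}\le B$ forces $\rho(t)=o(t^{-1/3})$. Hence the decay estimates of \cite{DLX22} do not extend uniformly to all times, even for trigonometric polynomials.
\end{rema}

In the periodic case we can follow the energy. For $\nu=1$ set $\|u\|_{H^s}^2=\sum_n(1+\br n^2)^s|\hat u(n)|^2$.

\begin{theob}
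Under the assumptions of Theorem A, suppose that $\nu=1$. Then the following statements hold, with positive constants that depend only on $u_0$, $\omega$, and $s$.
\begin{enumerate}
\item The energy $\sum_{n\ne0}(1+\br n^2)|\hat u(t,n)|^2$ is a positive constant, but for all $T,N\ge1$,
\[
\frac1T\int_0^T\sum_{0<|n|\le N}(1+\br n^2)|\hat u(t,n)|^2\dd t\le CN^2T^{-2/3}.
\]
\item For $s>1$ and $T\ge1$,
\[
c\,T^{\frac13(s-1)}\le\frac1T\int_0^T\|u(t)\|_{H^s}\dd t\le\sup_{0\le t\le T}\|u(t)\|_{H^s}\le C\,T^{\frac23(s-1)}.
\]
\item For $s>7/2$, we have $t^{-\frac25(s-1)}\|u(t)\|_{H^s}\to\infty$ as $t\to\infty$.
\end{enumerate}
\end{theob}

The data in \eqref{odd} have mean $-1$. The next two theorems reach data near $0$. The first applies to every $p$ and to the class of data treated for KdV in \cite{DG16,BDGL18}.

\begin{theoc}
Let $p\ge2$, $\nu\ge2$, $\rho>0$, and $\varepsilon>0$. There is $\delta>0$ with the following property. For infinitely many $n\in\Z^\nu$ there are $T>0$ and an initial datum with $\|U_0\|_\rho\le\varepsilon$ such that the solution of \eqref{gbbm} exists on $(-\infty,T]$, satisfies
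\[
|\hat u(T,n)|\ge\delta,
\]
and is not almost periodic in time.
\end{theoc}

For BBM, the failure of almost periodicity is generic. Write $D=\omega\cdot\nabla_\theta$.

\begin{theod}
Let $\nu\ge2$, and let $\mathcal X$ be one of the following spaces of real functions on $\T^\nu$:
\begin{enumerate}
\item[(i)] the Fr\'echet space of those $U$ for which $D^jU$ is continuous for all $j\ge0$, with $\omega$ arbitrary;
\item[(ii)] $C^r(\T^\nu)$ with $r\in\{1,2,\dots,\infty\}$, provided $\liminf_{|n|\to\infty}|n|^s|\br n|=0$ for all finite $s\le r$;
\item[(iii)] $\mathcal A_\rho$ with $\rho>0$, provided $\limsup_{|n|\to\infty}e^{-\rho|n|}\log(1/|\br n|)=\infty$.
\end{enumerate}
Then, for $U_0$ in a residual subset of $\mathcal X$, the orbit $\{U(t):t\ge0\}$ of \eqref{bbm} is unbounded in $C(\T^\nu)$ or fails to be precompact in $L^2(\T^\nu)$. In particular, the solution is not almost periodic in time, and $\sum_n\sup_{t\ge0}|\hat u(t,n)|=\infty$.
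\end{theod}

\begin{rema}
(a) By Dirichlet's theorem, the condition in (ii) holds for every $\omega$ if $r\le\nu-2$. For every $r$ and $\rho$, the conditions in (ii) and (iii) hold for a residual set of $\omega$.

\medskip

(b) Theorem B shows that the theorem of McKean and Trubowitz has no BBM counterpart. It also complements Olver's theorem: no conserved quantity of periodic BBM, local or not, can control an $H^s$ norm with $s>1$.

\medskip

(c) Tracking the slope of an odd solution at the origin is a familiar way of proving wave breaking; see \cite{CE98} for the Camassa-Holm equation. Stationary shocks of BBM have been studied by asymptotic and numerical methods in \cite{EHS16,CEHS21}. For BBM the slope obeys no closed Riccati inequality, and it stays finite at finite times. Its divergence comes from combining its monotonicity with the flux of energy.

\medskip

(d) The linear instability behind Theorem C is due to Hur and Pandey \cite{HP16} for $p=2$; see also \cite{H08} for gBBM. We derive the version we need. The nonlinear step is Lyapunov's expansion in powers of a growing mode, used for PDEs in \cite{G00}. Category arguments in this subject appear in \cite{H14,GG17,Z26}. In \cite{Z26}, nearby solutions that later separate are produced from Birkhoff coordinates and then glued together over long intervals. In Theorem D, a scaling symmetry takes the place of integrability.

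\medskip

(e) Several questions remain open. We do not determine the exact growth exponent in Theorem B, and our rates need the symmetry \eqref{odd}. The datum in Theorem C depends on $n$, so we do not decide whether a single small analytic datum with Diophantine wave vector can have a non-precompact orbit.

\medskip

(f) The proofs depend on one another as follows:
\[
\small
\xymatrix@R=5mm{
\boxed{\text{monotonicity at }x=0}\ar[r]&\boxed{\text{Theorem A}}\ar[r]&\boxed{\text{Theorem B}}\\
\boxed{\text{localized energy}}\ar[ur]\ar[r]&\boxed{\text{scaling and locality}}\ar[r]&\boxed{\text{Theorem D}}\\
\boxed{\text{sideband instability}}\ar[r]&\boxed{\text{convergent series}}\ar[r]&\boxed{\text{Theorem C}}
}
\]
\end{rema}

\section{The Special Case $p=2$: BBM}\label{s2}

In this section we prove Theorems A and B.

\subsection{Reduction}

Set
\[
\varphi_L(x)=\frac1{2L}e^{-|x|/L},\qquad Kh=(1-\partial_x^2)^{-1}h=\varphi_1*h.
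\]
As usual, we read \eqref{gbbm} as
\begin{align}\label{ode}
u_t=-\partial_xKf(u),\qquad f(u)=u+\frac{u^p}p.
\end{align}
The operator $\partial_xK$ is convolution with $\varphi_1'$, and $|\varphi_1'|=\varphi_1$ almost everywhere. On $\T^\nu$ it acts by convolution along the lines $\theta+\omega\R$, and there we denote it by $DK$. Its symbol is $\ii\br n/(1+\br n^2)$.

Thus \eqref{ode} is an ODE with a continuous polynomial vector field in each of the Banach algebras $C_b^m(\R)$, $C^m(\T^\nu)$, and $\{U:U,DU\in C(\T^\nu)\}$. It has a unique local solution, which depends continuously on the datum. The solution persists in any of these spaces as long as its sup norm stays bounded. Indeed, each derivative solves a linear equation with coefficient $f'(u)$ and a forcing term that involves only lower derivatives.

For $p=2$ we put $w=u+1$ and $W=U+1$. Since $\partial_x^2K=K-1$, we obtain
\begin{align}\label{w}
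w_t=-\tfrac12\partial_xK(w^2),\qquad w_{xt}=\tfrac12w^2-\tfrac12K(w^2).
\end{align}
It follows that
\begin{align}\label{flux}
\partial_t(w^2+w_x^2)=\partial_x\big(\tfrac13w^3-wK(w^2)\big).
\end{align}
By \eqref{flux} and the skew-symmetry of $DK$, the quantities
\begin{align}\label{cons}
\int_{\T^\nu}W,\qquad\int_{\T^\nu}\big(W^2+(DW)^2\big),\qquad\int_{\T^\nu}W^3
\end{align}
are conserved when $W_0$ and $DW_0$ are continuous.

\subsection{Localized Energy}

We use the standard device of localizing a conservation law with a slowly varying weight; compare \cite{DSS20}. For $L\ge2$ set
\[
E_L(t)=\int_\R e^{-2|x|/L}(w^2+w_x^2)(t,x)\dd x.
\]
From $e^{-|y|/2}\le\varphi_L(x-y)/\varphi_L(x)\le e^{|y|/2}$ we get
\begin{align}\label{kphi}
\tfrac23\varphi_L\le K\varphi_L\le2\varphi_L.
\end{align}

\begin{lemm}\label{energy}
If $w_0\in C_b^1(\R)$, then the solution of \eqref{w} is global, and for $L\ge2$,
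\begin{align}\label{el}
\Big|\sqrt{E_L(t)}-\sqrt{E_L(0)}\Big|\le5\,\Big|\int_0^t\!\!\int_\R\varphi_Lw^2\dd x\dd\tau\Big|.
\end{align}
\end{lemm}

\begin{proof}
We may assume $w_0\ne0$, so that $E_L(t)>0$ by uniqueness. We have
\begin{align}\label{sob}
\sup_xe^{-2|x|/L}w^2\le\frac12\int_\R\big|\partial_x(e^{-2|x|/L}w^2)\big|\dd x\le E_L.
\end{align}
By \eqref{flux}, \eqref{sob}, and \eqref{kphi},
\[
|E_L'|\le\frac2L\sqrt{E_L}\int_\R e^{-|x|/L}\big(\tfrac13w^2+K(w^2)\big)\dd x\le\frac{28}3\sqrt{E_L}\int_\R\varphi_Lw^2\dd x.
\]
This proves \eqref{el} on the interval of existence.

Let $\mathcal E(t)$ be the supremum of $E_L(t)$ over all spatial translates of $w$. It is continuous in $t$, and $\mathcal E(0)\le C_0L$ with $C_0$ independent of $L$. Splitting $\R$ into intervals of length $L$ gives $\int\varphi_Lw^2\le C\mathcal E/L$ for every translate. Therefore
\[
\sqrt{\mathcal E(t)}\le\sqrt{C_0L}+\frac CL\Big|\int_0^t\mathcal E(\tau)\dd\tau\Big|.
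\]
By continuity, $\mathcal E(t)\le4C_0L$ as long as the solution exists and $|t|\le c\sqrt L$, with $c>0$ independent of $L$. Since $\|w(t)\|_\infty^2\le\mathcal E(t)$ by \eqref{sob} and $L$ is arbitrary, the solution is global.
\end{proof}

\subsection{Monotonicity at the Center of Symmetry}

For the rest of this section we assume the hypotheses of Theorem A. Thus $w_0$ is odd and nonzero. For $t\ge0$ define
\[
G(t,x)=\frac12\int_0^tw(\tau,x)^2\dd\tau,\qquad g=KG.
\]
Both functions are non-negative and non-decreasing in $t$, and $|g_x|\le g$. Integrating \eqref{w} in time gives
\begin{align}\label{gg}
w=w_0-g_x,\qquad w_x=w_0'+G-g.
\end{align}

\begin{lemm}\label{mono}
We have $w(t,0)=0$ for all $t$, and $t\mapsto w_x(t,0)$ is strictly decreasing. Moreover, for $t\geq0$,
\begin{align}
w_x(t,0)&=w_0'(0)-g(t,0),\label{first}\\
(w_{xxx}-w_x)(t,0)&=(w_0'''-w_0')(0)+\int_0^tw_x(\tau,0)^2\dd\tau.\label{third}
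\end{align}
\end{lemm}

\begin{proof}
The function $-w(t,-x)$ also solves \eqref{w}. By uniqueness, $w(t,\cdot)$ is odd and nonzero for every $t$. Hence \eqref{w} gives $w_{xt}(t,0)=-\frac12K(w^2)(t,0)<0$, and \eqref{first} follows. Differentiating $w_t-w_{xxt}+ww_x=0$ in $x$ gives $(w_{xxx}-w_x)_t=w_x^2+ww_{xx}$. At $x=0$ this is \eqref{third}.
\end{proof}

\subsection{Averages of the Primitive}

Because $\br n$ may be very small, the primitive
\[
P(x)=\int_0^xw_0(y)\dd y
\]
need not be bounded. The following substitute is in the spirit of the recurrence theorem in \cite{M98}.

\begin{lemm}\label{prim}
There are a constant $C$ and arbitrarily large $L$ such that $\big|\int_\R\varphi_LP\dd x\big|\le CL^{1/3}$.
\end{lemm}

\begin{proof}
Fix $\eta>0$ with $7^\nu\nu\eta<1/3$. Call $L$ bad if some $n\in\Z^\nu$ satisfies
\[
|n|\le L^\eta,\qquad L^{-2}\le|\br n|\le L^{-1/3}.
\]
Suppose that the numbers $L^{7^i}$, $0\le i\le\nu$, are all bad, with corresponding vectors $n_0,\dots,n_\nu$. Then $|\br{n_j}|\le L^{-1/3}|\br{n_i}|$ for $j>i$. By Cramer's rule there is a non-trivial relation $\sum_im_in_i=0$ with integers $|m_i|\le\nu!\,L^{7^\nu\nu\eta}$. If $i$ is the smallest index with $m_i\ne0$, then
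\[
0<|\br{n_i}|\le\sum_{j>i}|m_j||\br{n_j}|\le\nu\,\nu!\,L^{7^\nu\nu\eta-1/3}|\br{n_i}|.
\]
This is impossible for large $L$. So there are arbitrarily large $L$ that are not bad.

Since $\hat W_0(0)=0$ and $\int\varphi_Le^{\ii\xi x}\dd x=(1+\xi^2L^2)^{-1}$, we have
\[
\Big|\int_\R\varphi_LP\dd x\Big|\le\sum_{n\ne0}|\hat W_0(n)|\frac{|\br n|L^2}{1+\br n^2L^2}.
\]
The fraction is at most $\min\{|\br n|L^2,L,|\br n|^{-1}\}$. If $L$ is not bad, it is therefore at most $L^{1/3}$ for $|n|\le L^\eta$. The other terms contribute at most $L\sum_{|n|>L^\eta}|\hat W_0(n)|$, which is bounded because $W_0$ is smooth.
\end{proof}

\subsection{Proof of Theorem A: Steepening}

The idea is that a bounded slope at the origin would force all the energy to leave every bounded region, while the total flux would be too small to carry it away.

\begin{proof}
The solution is global and smooth by Lemma \ref{energy}. By Lemma \ref{mono}, both limits in \eqref{steep} follow once we know that $g(t,0)\to\infty$. Suppose instead that $g(t,0)$ is bounded.

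Let $G_\infty$ and $g_\infty=\varphi_1*G_\infty$ be the monotone limits of $G$ and $g$ as $t\to\infty$. Since $\varphi_1(x-y)\le e^{|x|}\varphi_1(y)$, we have $g_\infty(x)\le e^{|x|}g_\infty(0)<\infty$. In particular, $G_\infty$ is locally integrable.

We first show that
\begin{align}\label{tozero}
\lim_{t\to\infty}E_L(t)=0,\qquad\forall L\ge2.
\end{align}
By dominated convergence, $g_x=\varphi_1'*G$ converges at every point as $t\to\infty$. By \eqref{gg}, so does $w$. For almost every $x$ we have $\int_0^\infty w(t,x)^2\dd t=2G_\infty(x)<\infty$, so the limit of $w$ is zero almost everywhere. Since $|w|\le|w_0|+g_\infty$, it follows that $w\to0$ in $L^1_{\rm loc}$. We now pass to the limit in \eqref{gg}, after integrating the first identity over $[0,x]$ and reading the second in the sense of distributions. This gives
\begin{align}\label{ginf}
g_\infty=g_\infty(0)+P,\qquad G_\infty=g_\infty-w_0'\quad\text{a.e.}
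\end{align}
Hence $g_\infty$ and $G_\infty$ are $O(1+|x|)$. By \eqref{gg} and \eqref{ginf}, $w$ and $w_x$ are $O(1+|x|)$ uniformly in $t\ge0$, and both tend to zero almost everywhere. Dominated convergence gives \eqref{tozero}.

On the other hand, by \eqref{kphi} and \eqref{ginf},
\[
\int_0^\infty\!\!\int_\R\varphi_Lw^2\dd x\dd t=2\int_\R\varphi_LG_\infty\le3\int_\R(K\varphi_L)G_\infty=3g_\infty(0)+3\int_\R\varphi_LP.
\]
Together with \eqref{el}, \eqref{tozero}, and Lemma \ref{prim}, this shows that $\sqrt{E_L(0)}\le CL^{1/3}$ for arbitrarily large $L$. But
\[
\lim_{L\to\infty}\frac{E_L(0)}L=\int_{\T^\nu}\big(W_0^2+(DW_0)^2\big)>0.
\]
This contradiction proves \eqref{steep}.
\end{proof}

\subsection{Proof of Theorem A: Failure of Almost Periodicity}

Almost periodicity refers only to the sup norm, so a separate argument is needed.

\begin{proof}
Suppose that $w$ is almost periodic in time. Then $w$ is bounded, and $G(t,\cdot)/t$ converges uniformly to some $\bar G\in C_b(\R)$ with $\bar G(0)=0$. Dividing the first identity in \eqref{gg} by $t$ gives $\partial_xK\bar G=0$. Thus $K\bar G$ is constant. So is $\bar G=(1-\partial_x^2)K\bar G$, and therefore $\bar G=0$. For each $x$, the non-negative almost periodic function $w(\cdot,x)^2$ then has mean zero, so it vanishes identically. This contradicts $w_0\ne0$.
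\end{proof}

\subsection{Proof of Theorem B}

\begin{proof}
(1) The function $w$ has mean zero, and the energy in question is the conserved quantity $\|w\|_{H^1}^2>0$. In particular, $\int_0^1w_x^2\dd x\le C$. Since $w(t,0)=0$, the Cauchy-Schwarz inequality gives, for $0<h\le1$,
\[
\sup_{0\le x\le h}w(t,x)^2\le Ch,\qquad\frac1h\int_0^h|w_x(t,x)|\dd x\le Ch^{-1/2}.
\]
The kernel $\varphi_1$ is bounded below on one period, so $\int_0^T\|w\|_{L^2}^2\dd t\le Cg(T,x)$ for every $x$. We average the identity $g=G+w_0'-w_x$ over $[0,h]$ and take $h=T^{-2/3}$. This yields
\begin{align}\label{decay}
\int_0^T\|w(t)\|_{L^2}^2\dd t\le C(hT+h^{-1/2})=2CT^{1/3},
\end{align}
which implies (1).

(2) By interpolation and conservation of $\|w\|_{H^1}$, we have $\|w\|_{H^s}^{-2/(s-1)}\le C\|w\|_{L^2}^2$. The lower bound follows from \eqref{decay} and Jensen's inequality.

For the upper bound, interpolation with $H^1$ reduces us to $s=j+1$ with an integer $j\ge1$. Define $Y(t)\ge1$ by $Y^{2j}=1+\|\partial_x^jw\|_{L^2}^2+\|\partial_x^{j+1}w\|_{L^2}^2$. Then
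\[
\frac{\rm d}{{\rm d}t}Y^{2j}=-\int_\T\partial_x^jw\;\partial_x^{j+1}(w^2).
\]
We expand by the Leibniz rule and integrate by parts in the term containing $w\,\partial_x^{j+1}w$. The result is a linear combination of the integrals $\int\partial_x^jw\,\partial_x^aw\,\partial_x^bw$ with $a+b=j+1$ and $1\le a,b\le j$. Interpolation with the conserved norm gives
\[
\|\partial_x^aw\|_{L^2}\le CY^{a-1}\quad(1\le a\le j+1),\qquad\|\partial_x^bw\|_\infty\le CY^{b-1/2}\quad(1\le b\le j).
\]
Hence $|(Y^{2j})'|\le CY^{2j-3/2}$. So $(Y^{3/2})'$ is bounded, and $Y(t)\le C(1+t)^{2/3}$.

(3) For $s>7/2$ and $N\ge1$, splitting the sum at $|n|=N$ gives
\[
\sum_n|n|^3|\hat w(t,n)|\le CN^{5/2}\|w\|_{H^1}+CN^{7/2-s}\|w\|_{H^s}.
\]
With $N^{s-1}=\|w\|_{H^s}/\|w\|_{H^1}$, the right-hand side is at most $C\|w\|_{H^s}^{5/(2s-2)}$. By \eqref{steep}, the left-hand side divided by $t$ tends to infinity. This proves (3).
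\end{proof}

\section{The General Case: gBBM}

In this section we prove Theorem C. We construct a small periodic wave that is unstable for an interval of sideband wave numbers. Since $\nu\ge2$, the numbers $\br n$ are dense in $\R$, so this interval contains $\br n$ for arbitrarily large $|n|$.

Fix $n_0\in\Z^\nu$ such that $k=\br{n_0}$ satisfies $k>\sqrt3$ if $p=2$, and $0<k<\sqrt3$ if $p\ge3$. Let $\mathcal B$ be the Banach algebra of complex functions $\psi(z)=\sum_j\psi_je^{\ii jz}$ with norm
\[
\|\psi\|=\sum_{j\in\Z}|\psi_j|e^{\rho|n_0||j|}.
\]
Suppose that $\Phi(k(x-ct))$ solves \eqref{gbbm}, with real $\Phi\in\mathcal B$ and $c>0$. In the variable $y=x-ct$, a perturbation $v$ of this wave obeys
\begin{align}\label{pert}
v_t=cv_y-\partial_yK(f'(\Phi)v)-\partial_yK\sum_{i=2}^p\frac{f^{(i)}(\Phi)}{i!}v^i.
\end{align}
On functions $e^{\ii\kappa y}\psi(ky)$, $\kappa\in\R$, the linear part acts by
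\[
(\mathcal L_\kappa\psi)_j=\ii c\xi_j\psi_j-\frac{\ii\xi_j}{1+\xi_j^2}(f'(\Phi)\psi)_j,\qquad\xi_j=\kappa+jk.
\]
As an operator in $\mathcal B$, this is a purely imaginary diagonal operator with compact resolvent, plus an operator of norm at most $M=\frac12\|f'(\Phi)\|$. Hence its spectrum consists of isolated eigenvalues, and
\begin{align}\label{neu}
\|(\mu-\mathcal L_\kappa)^{-1}\|\le(\re\mu-M)^{-1}\qquad\text{if }\re\mu>M.
\end{align}
Moreover, $\|\mathcal L_\kappa-\mathcal L_{\kappa'}\|\le C|\kappa-\kappa'|$.

\begin{lemm}\label{lin}
There is such a traveling wave with $\|\Phi\|\le\varepsilon/2$ for which some $\mathcal L_\kappa$ has an eigenvalue with positive real part.
\end{lemm}

\begin{proof}
For a constant $b\ge0$, write $f(b+Q)=f(b)+\alpha Q+\beta Q^2+\gamma Q^3+\cdots$, where $\alpha\ge1$. Set
\[
\Omega(\xi)=\frac{\alpha\xi}{1+\xi^2},\qquad c_0=\frac\alpha{1+k^2},\qquad q=\frac\beta{6c_0k^2},
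\]
and
\[
\Gamma=\frac{3\gamma}4+\beta q+\frac{\beta^2}{\Omega'(k)-\alpha}=\frac{3\gamma}4-\frac{\beta^2(1+k^2)(3+5k^2)}{6\alpha k^2(3+k^2)}.
\]
If $p=2$, take $b=0$; then $\Gamma<0$. If $p=3$, take $b=0$; then $\Gamma>0$. If $p\ge4$, then $\gamma>0$ for $b>0$ and $\beta^2/\gamma=O(b^{p-1})$, so we can fix $b\in(0,\varepsilon/4)$ with $\Gamma>0$. Since $\Omega''(k)=2\alpha k(k^2-3)(1+k^2)^{-3}$, in all cases
\begin{align}\label{sign}
\Gamma\,\Omega''(k)<0.
\end{align}

The function $\Phi=b+Q$ gives a traveling wave if $c(1-k^2\partial_z^2)Q-f(b+Q)$ is constant. Among real even functions in $\mathcal B$ with mean zero, $(Q,c)=(0,c_0)$ is a point of bifurcation from a simple eigenvalue. The implicit function theorem gives an analytic branch, parametrized by the coefficient $a$ of $\cos z$. Comparing coefficients, we find
\[
Q=a\cos z+a^2q\cos2z+O(a^3),\qquad c=c_0+\frac{\beta q+3\gamma/4}{1+k^2}\,a^2+O(a^3).
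\]
Consequently, in $\mathcal B$,
\[
f'(\Phi)=\alpha+2\beta a\cos z+a^2\Big(\frac{3\gamma}2+2\Big(\beta q+\frac{3\gamma}4\Big)\cos2z\Big)+O(a^3).
\]

Let $\kappa=a\eta$, where $\eta>0$ is fixed below and $a>0$ is small. We look for an eigenvalue $\lambda=-\ii\kappa(\Omega'(k)-c+a\zeta)$ with $\zeta$ in a fixed complex disc. The eigenvalue equation is
\begin{align}\label{ev}
d_j\psi_j=(f'(\Phi)\psi)_j,\qquad d_j=\frac{1+\xi_j^2}{\xi_j}\big(cjk+\kappa\Omega'(k)+a^2\eta\zeta\big).
\end{align}
We have $d_0=\Omega'(k)+O(a)$, and $d_j=c_0(1+j^2k^2)(1+O(a))$ uniformly for $|j|\ge2$. With $\sigma=(1+k^2)/k$, Taylor expansion of $\Omega$ at $\pm k$ gives
\[
d_{\pm1}-\alpha=a^2\Big(\beta q+\frac{3\gamma}4-\frac12\sigma\eta^2\Omega''(k)\pm\sigma\eta\zeta\Big)+O(a^3).
\]
For $j\ne\pm1$ the numbers $d_j-\alpha$ are bounded away from zero. So the equations \eqref{ev} with these indices can be solved by a Neumann series in terms of $\psi_{\pm1}$, analytically in $\zeta$. Up to an error in $\mathcal B$ of size $O(a^2)(|\psi_1|+|\psi_{-1}|)$, the solution is
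\[
\psi_0=\frac{\beta a(\psi_1+\psi_{-1})}{\Omega'(k)-\alpha},\qquad\psi_{\pm2}=2qa\,\psi_{\pm1},\qquad\psi_j=0\quad(|j|\ge3).
\]
After division by $-a^2$, the two remaining equations have the matrix
\[
\begin{pmatrix}\Gamma+\frac12\sigma\eta^2\Omega''(k)-\sigma\eta\zeta&\Gamma\\ \Gamma&\Gamma+\frac12\sigma\eta^2\Omega''(k)+\sigma\eta\zeta\end{pmatrix}+O(a).
\]
Its determinant is
\[
\sigma^2\eta^2\Big(\sigma^{-1}\Gamma\,\Omega''(k)+\tfrac14\eta^2\Omega''(k)^2-\zeta^2\Big)+O(a).
\]
By \eqref{sign}, we can fix $\eta$ so small that the leading term has a simple zero on the positive imaginary axis, and we take the disc to be centered there. By Rouch\'e's theorem, for small $a$ the determinant has a zero with $\im\zeta>0$. The corresponding eigenvalue has $\re\lambda=a^2\eta\im\zeta>0$. Finally, $\|\Phi\|\le\varepsilon/2$ for small $a$.
\end{proof}

Fix this wave, and let $\Lambda\in(0,M]$ be the supremum of the real parts of the eigenvalues of all $\mathcal L_\kappa$, $\kappa\in\R$. Choose $\kappa_0$ and an eigenvalue $\lambda_0$ of $\mathcal L_{\kappa_0}$ with $\re\lambda_0\ge7\Lambda/8$. Isolated eigenvalues persist under small bounded perturbations. Hence there is a compact interval $I$ with non-empty interior such that, for $\kappa\in I$, the operator $\mathcal L_\kappa$ has an eigenvalue $\lambda$ with $|\lambda-\lambda_0|\le\Lambda/8$. In particular, $\re\lambda\ge3\Lambda/4$.

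Let $\psi$ be a corresponding eigenvector with $\|\psi\|=1$. The eigenvalue equation gives $\|\psi'\|\le C$ uniformly for $\kappa\in I$, so the modes with $|j|\le2C$ carry at least half of the norm of $\psi$. Thus there are $J,c_1>0$, independent of $\kappa\in I$, such that
\begin{align}\label{coef}
|\psi_{j_0}|\ge c_1\quad\text{for some }|j_0|\le J.
\end{align}

\begin{lemm}\label{series}
For $\kappa\in I$ there are $\psi^{l,m}\in\mathcal B$, with $\psi^{1,0}=\psi$ and $\psi^{m,l}=\overline{\psi^{l,m}}$, such that
\begin{align}\label{ser}
v(t,y)=\sum_{\substack{l,m\ge0\\l+m\ge1}}h^{l+m}e^{(l\lambda+m\bar\lambda)t}e^{\ii(l-m)\kappa y}\psi^{l,m}(ky)
\end{align}
solves \eqref{pert} as a formal series in $h$. Moreover, $\sum_{l+m=N}\|\psi^{l,m}\|\le C_1^N$ for all $N\ge1$, with $C_1$ independent of $\kappa\in I$.
\end{lemm}

\begin{proof}
Let $l+m\ge2$ and $\mu=l\lambda+m\bar\lambda$. Then $\re\mu\ge\frac34(l+m)\Lambda\ge\frac32\Lambda$, so $\mu-\mathcal L_{(l-m)\kappa}$ is invertible. The inverses are bounded uniformly in $l$, $m$, and $\kappa\in I$. For large $l+m$ this follows from \eqref{neu}. For the finitely many other $(l,m)$, the pair $(\mu,(l-m)\kappa)$ stays in a compact subset of $\{\re\mu>\Lambda\}\times\R$, where the resolvent is continuous.

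Inserting \eqref{ser} into \eqref{pert} prescribes $(\mu-\mathcal L_{(l-m)\kappa})\psi^{l,m}$. It is a Fourier multiplier of norm at most $1/2$, applied to the coefficient of $X_1^lX_2^m$ in
\[
\sum_{i=2}^p\frac{f^{(i)}(\Phi)}{i!}\Big(\sum_{l',m'}\psi^{l',m'}X_1^{l'}X_2^{m'}\Big)^i.
\]
This coefficient involves only indices with $l'+m'<l+m$. So the $\psi^{l,m}$ are determined recursively, and the conjugation symmetry is inherited at each step. By induction, $\sum_{l+m=N}\|\psi^{l,m}\|$ is at most the $N$th Taylor coefficient of the solution $A(X)$ of
\[
A=2X+C(A^2+\cdots+A^p),\qquad A(0)=0,
\]
with $C$ independent of $\kappa$. By the implicit function theorem, $A$ is analytic near $0$. This gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem C]
Fix $h>0$ such that $hC_1\le1/2$ and $\sum_{N\ge2}(hC_1)^N\le hc_1/2$, and put $\delta=hc_1/2$. There are infinitely many $n_1\in\Z^\nu$, linearly independent of $n_0$, with $\kappa=\br{n_1}\in I$. For each of them, write $\theta'=\theta-ct\omega$ and set
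\[
U(t,\theta)=\Phi(n_0\cdot\theta')+\sum_{l+m\ge1}h^{l+m}e^{(l\lambda+m\bar\lambda)t}e^{\ii(l-m)n_1\cdot\theta'}\psi^{l,m}(n_0\cdot\theta').
\]
The series is real and converges absolutely in $\mathcal A_0$, uniformly for $t\le0$. Each Fourier coefficient can be differentiated termwise in $t$. By Lemma \ref{series}, $U$ therefore solves \eqref{ode} on $(-\infty,0]$.

Let $n=n_1+j_0n_0$, with $j_0$ from \eqref{coef}. Neither $\Phi$ nor the term $(l,m)=(0,1)$ contributes to this mode. Hence
\[
|\hat U(0,n)|\ge hc_1-\sum_{N\ge2}(hC_1)^N\ge\delta.
\]
Since $|j_0|\le J$, infinitely many $n$ arise in this way. On the other hand,
\[
\|U(t)-\Phi(n_0\cdot\theta')\|_\rho\le\sum_{N\ge1}\big(hC_1e^{\rho|n_1|}e^{t\re\lambda}\big)^N\longrightarrow0\qquad(t\to-\infty).
\]
As $\|\Phi(n_0\cdot\theta')\|_\rho=\|\Phi\|\le\varepsilon/2$, we have $\|U(-T)\|_\rho\le\varepsilon$ for large $T$. We take $U(-T)$ as the initial datum.

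If this solution were almost periodic in time, its difference from the traveling wave would be almost periodic too. That difference tends to zero as $t\to-\infty$, so it would vanish identically. This contradicts $\hat U(0,n)\ne0$.
\end{proof}

\section{Proof of Theorem D}

We return to $p=2$ and the notation of Section \ref{s2}. For $W_0\in\mathcal X$, Lemma \ref{energy} gives a global solution $W(t)=S_tW_0$, and each $S_t$ is continuous from $\mathcal X$ to $C(\T^\nu)$. Since \eqref{w} is homogeneous of degree two,
\begin{align}\label{scale}
S_t(\lambda W_0)=\lambda W(\lambda t),\qquad\lambda\in\R.
\end{align}
We will let $\lambda$ vary slowly along the line but quickly on the torus. The perturbed solution then displays $W$ at two different times on two finely interlaced sets, and compactness forces these two states to agree. We need the following locality estimate.

\begin{lemm}\label{loc}
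If $W$ and $V$ are solutions bounded by $R$ on $[0,t]\times\T^\nu$, then for every $\theta$,
\[
|W(t,\theta)-V(t,\theta)|\le e^{2Rt}\sup_{x\in\R}e^{-|x|/2}|W_0-V_0|(\theta+\omega x).
\]
\end{lemm}

\begin{proof}
Let $\Delta(t)=\sup_xe^{-|x|/2}|W-V|(t,\theta+\omega x)$. By \eqref{w}, we have $|\partial_t(W-V)|\le RK|W-V|$. Since $K(e^{|\cdot|/2})\le2e^{|\cdot|/2}$, this gives $\Delta(t)\le\Delta(0)+2R\int_0^t\Delta$. Now apply Gronwall's inequality.
\end{proof}

Let $\Pi_N$ be the projection onto the modes $|n|\le N$, and define
\[
\mathfrak m(W_0)=\sup_{t\ge0}\|S_tW_0\|_\infty,\qquad\mathfrak m_N(W_0)=\sup_{t\ge0}\|(1-\Pi_N)S_tW_0\|_{L^2},\quad N\in\mathbb N.
\]
These are lower semicontinuous functions from $\mathcal X$ to $[0,\infty]$. As $\mathcal X$ is completely metrizable, their common points of continuity form a residual set $\mathcal R$.

\begin{lemm}\label{shear}
Suppose that $W_0\in\mathcal R$, and that its forward orbit is bounded in $C(\T^\nu)$ and precompact in $L^2(\T^\nu)$. Then there are $t_j\to\infty$ and $W_*\in L^\infty(\T^\nu)$ such that $W(t_j+\tau)\to W_*$ in $L^2$ for every $\tau\in[0,1]$.
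\end{lemm}

\begin{proof}
We choose $n_j\in\Z^\nu$ with $|n_j|\to\infty$ and $\kappa_j:=|\br{n_j}|\to0$, and times $t_j\to\infty$, as follows.
\begin{itemize}
\item In case (i), take any such $n_j$ and $t_j=\kappa_j^{-1/2}$.
\item In case (ii), let $r_j=\min\{r,j\}$, arrange that $|n_j|^{r_j}\kappa_j\to0$, and take $t_j=(|n_j|^{r_j}/\kappa_j)^{1/2}$.
\item In case (iii), arrange that $e^{-\rho|n_j|}\log(1/\kappa_j)\to\infty$, and take $t_j=(e^{\rho|n_j|}\log(1/\kappa_j))^{1/2}$.
\end{itemize}
In cases (i) and (ii), let $\chi:\T\to[0,1]$ be smooth, equal to $0$ on $[-1,1]$ and to $1$ on $[\pi-1,\pi+1]$. In case (iii), let $\chi(z)=(1-\cos z)/2$. Passing to a subsequence, we may assume that $W(t_j)\to W_*$ in $L^2$.

Fix $\tau\in[0,1]$ and set
\[
V_j(\theta)=\Big(1+\frac\tau{t_j}\chi(n_j\cdot\theta)\Big)W_0(\theta),\qquad Z_j=S_{t_j}V_j.
\]
In each case $V_j\to W_0$ in $\mathcal X$. Since $W_0\in\mathcal R$, we have $\mathfrak m(V_j)\le R:=\mathfrak m(W_0)+1$ for large $j$. We also have
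\[
\limsup_{j\to\infty}\|(1-\Pi_N)Z_j\|_{L^2}\le\mathfrak m_N(W_0),
\]
and the right-hand side tends to zero as $N\to\infty$. So $\{Z_j\}$ is precompact in $L^2$. Consider any subsequence along which $Z_j\to Z$ and $W(t_j+\tau)\to W_\tau$ in $L^2$. It suffices to prove that $W_*=Z=W_\tau$.

For $0<\eta\le1/2$, let $A_j$ and $B_j$ be the sets on which $n_j\cdot\theta$ is within $\eta$ of $0$ and of $\pi$, respectively, modulo $2\pi$. Fix $\theta\in A_j\cup B_j$, and let $\lambda$ be the constant $1+\tau\chi(n_j\cdot\theta)/t_j$. We apply Lemma \ref{loc} to the data $V_j$ and $\lambda W_0$, whose solutions are bounded by $2R$ for large $j$. By \eqref{scale},
\begin{align*}
\big|Z_j(\theta)-\lambda W(t_j+\tau\chi(n_j\cdot\theta),\theta)\big|
\le Re^{4Rt_j}\sup_xe^{-|x|/2}\big|\chi(n_j\cdot\theta+\br{n_j}x)-\chi(n_j\cdot\theta)\big|.
\end{align*}
In cases (i) and (ii), the supremum is at most $e^{-1/(4\kappa_j)}$, and $t_j\kappa_j\to0$. In case (iii), it is at most $\kappa_j$, and $t_j/\log(1/\kappa_j)\to0$. Hence the right-hand side tends to zero uniformly in $\theta\in A_j\cup B_j$. Since $|W_t|\le R^2$ and $|\lambda-1|\le1/t_j$, we obtain
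\[
\sup_{A_j}|Z_j-W(t_j)|+\sup_{B_j}|Z_j-W(t_j+\tau)|\le C\eta+o(1),
\]
with $C$ independent of $\eta$.

The indicator functions of $A_j$ and $B_j$ have mean $\eta/\pi$ and Fourier support in $\Z n_j$. They therefore converge weak-$*$ in $L^\infty$ to $\eta/\pi$. It follows that
\[
\frac\eta\pi\|Z-W_*\|_{L^2}^2=\lim_{j\to\infty}\int_{A_j}|Z_j-W(t_j)|^2\le\frac\eta\pi(C\eta)^2.
\]
Dividing by $\eta$ and letting $\eta\to0$ gives $Z=W_*$. The same argument with $B_j$ gives $Z=W_\tau$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Set
\[
\mathcal H(W)=\int_{\T^\nu}W^3-\Big(\int_{\T^\nu}W\Big)^3.
\]
This is a continuous polynomial on $\mathcal X$ that does not vanish at $\cos\theta_1+\cos2\theta_1$. Its zero set is thus closed and nowhere dense, and $\mathcal R\cap\{\mathcal H\ne0\}$ is residual.

Suppose that some $W_0$ in this set has a forward orbit that is bounded in $C(\T^\nu)$ and precompact in $L^2$. Take $t_j$ and $W_*$ from Lemma \ref{shear}, and let $j\to\infty$ in
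\[
W(t_j+1)-W(t_j)=-\frac12\int_0^1DK\big(W(t_j+\tau)^2\big)\dd\tau.
\]
By dominated convergence, $DK(W_*^2)=0$. Since $\omega$ is non-resonant, $W_*^2$ is constant. Conservation of energy gives $DW_*\in L^2$, so $2W_*DW_*=D(W_*^2)=0$. Thus $W_*=0$ or $DW_*=0$, and in either case $W_*$ is constant. By \eqref{cons} and the boundedness of the orbit,
\[
\mathcal H(W_0)=\lim_{j\to\infty}\mathcal H(W(t_j))=\mathcal H(W_*)=0,
\]
which is a contradiction.

Finally, almost periodicity in time would make the orbit precompact in $C(\T^\nu)$, and so would the convergence of $\sum_n\sup_{t\ge0}|\hat u(t,n)|$. Both are therefore excluded.
\end{proof}

\end{document}
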